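\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\io}{\int_\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\play}{\mathfrak{p}}
\newcommand{\ota}{^{(\tau)}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of stabilization in a porous medium with degenerate hysteresis}
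\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavioli and Krej\v c\'{\i} proved that the diffusion equation with a degenerate Preisach pressure-saturation law and impermeable boundary has a unique global solution, that its time derivative belongs to an Orlicz space, and that it tends to an equilibrium. We give a shorter, self-contained proof based on two pointwise inequalities for the Preisach operator. The same proof shows that the convergence is exponential, and that in every space dimension the time derivative of the pressure is square integrable on bounded time intervals.
\end{abstract}


\section{Introduction}\label{sec:intr}

Let $\Omega\subset\real^N$, $N\in\nat$, be a bounded connected open set of class $C^{1,1}$, occupied by an unsaturated porous medium. The pressure $u$ and the saturation $s$ obey the equations
\begin{equation}\label{pde}
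s_t=\Delta u,\quad s=G[u]\quad\mbox{in }\Omega\times(0,\infty),
\end{equation}
where $G$ is a Preisach hysteresis operator with a given initial memory, together with the conditions
\begin{equation}\label{bc}
\nabla u\cdot n=0\ \mbox{ on }\partial\Omega,\qquad u(x,0)=u_0(x).
\end{equation}
Whenever $u$ reverses its direction, the slope $a=s_t/u_t$ of the hysteresis branch drops to zero. The natural energy estimate, which controls $s_t$, therefore gives no bound for $u_t$.

This difficulty is absent from the classical theory in \cite{vis}, where $s$ contains an additional non-degenerate term without memory. Stabilization for the Neumann problem of that type was studied in \cite{ele}. The degenerate equation was solved on bounded time intervals by Gavioli and Krej\v c\'{\i} in \cite{colli}, for Robin boundary conditions and for operators $G=P\circ g$ such that $P$ has convex hysteresis loops. In \cite[Theorem~2.5]{long}, they proved for \eqref{pde}--\eqref{bc} global existence, uniqueness, an Orlicz bound for $u_t$ with growth exponent $1+2/N$, and convergence of the pressure and of the memory as $t\to\infty$. Their subsequent papers \cite{perme,gravi,speed} carry the existence method over to more general equations, with an $L\log L$ bound for $u_t$. We know of no other proof of the theorem in \cite{long}, and our purpose is to give a simpler one. It differs from the original in two main respects.

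The first is the estimate of $u_t$. In \cite{long}, the time difference of the discretized equation is tested with a function of the increments of $g(u)$. The Laplacian then produces an error term containing $|\nabla u|^2$, which requires a Gagliardo--Nirenberg inequality and a test function adapted to each dimension. We use the increments of $u$ itself, so that the elliptic term has a sign. The lack of convexity of $G$ appears instead in (a discrete form of) the inequality
\begin{equation}\label{idea}
a_t\ge\beta|u_t|-K|s_t|
\end{equation}
between turning points, and the error term $|s_t|$ is square integrable by the energy estimate. One test function now serves for all $N\ge2$, and Rellich's theorem provides the compactness.

The second is the long-time behaviour. All elements of the Preisach memory move in the same direction, so the variation of $s$ controls the entire memory curve in the sup-norm. The pressure is the endpoint of this curve, and both converge at once. This replaces the hysteresis energy balance, the estimate of exceptional sets, and the contradiction argument in \cite[Section~8]{long}. We also need no backward time step, no eigenfunction expansion, and no Hilpert inequality for the uniform bound.

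We retain from \cite{colli,long} the implicit time discretization and the idea of testing the differenced equation with an odd increasing function, which has its origin in the second order energy inequality of \cite[Section~II.4]{book}. Our two test functions are those chosen in \cite{long} for $N=1$ and $N=2$, and the uniqueness argument is due to Hilpert \cite{hilp}. All these steps are proved below. The only facts about hysteresis that we quote are the textbook properties of the play in Proposition~\ref{pplay}.

Section~\ref{sec:stat} contains the hypotheses and the main Theorem~\ref{main}, and Section~\ref{sec:aux} collects three elementary inequalities. Approximate solutions are constructed in Section~\ref{sec:disc} and estimated in Sections~\ref{sec:pres}--\ref{sec:conv}. Existence and uniqueness follow in Section~\ref{sec:limi}, and convergence to equilibrium in Section~\ref{sec:asym}.


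\section{Statement of the problem}\label{sec:stat}

Our hypotheses are those of \cite{long}, imposed only on the range $[-\Lambda,\Lambda]$ in which the process takes place. Here $\Lambda>0$ is fixed, and $\MM$ denotes the set of \emph{memory curves}, that is, of $1$-Lipschitz functions on $[0,\infty)$ which vanish on $[\Lambda,\infty)$. Their values lie in $[-\Lambda,\Lambda]$. We put $\sign 0=0$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. As in \cite{book}, the Preisach model \cite{prei} is described by means of play operators.

\begin{definition}\label{dpr}
Let $\lambda$ be a measurable function with $\lambda(x,\cdot)\in\MM$ for a.\,e.\ $x\in\Omega$. An \emph{admissible input} is a function $u\in L^1(\Omega;W^{1,1}(0,T))$ with $|u|\le\Lambda$ and $u(x,0)=\lambda(x,0)$. For $r\ge0$, the \emph{play} $\xi^r=\play_r[\lambda,u]$ is the solution, absolutely continuous in $t$, of the problem
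\begin{equation}\label{vi}
|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r-z)\ge0\ \mbox{ a.\,e.}\ \ \forall z\in[-r,r],\qquad \xi^r(x,0)=\lambda(x,r).
\end{equation}
In particular, $\xi^0=u$. A \emph{regular Preisach operator} is given on admissible inputs by
\begin{equation}\label{G}
G[u]=\bar G+\int_0^\Lambda\eta^r\dd r,\qquad \eta^r(x,t)=\int_0^{\xi^r(x,t)}\rho(x,r,\sigma)\dd\sigma,
\end{equation}
where $\bar G\in\real$, and $\rho$ is a measurable function satisfying $0<\rho_*\le\rho\le\rho^*$ a.\,e.\ in $\Omega\times(0,\Lambda)\times(-\Lambda,\Lambda)$ for some constants $\rho_*,\rho^*$.
\end{definition}

The following facts can be found in \cite[Chapter~II]{book} or \cite[Chapter~2]{BS}. They hold for a.\,e.\ fixed $x$, which we omit from the notation.

\begin{proposition}\label{pplay}
Let $u,\tilde u$ be admissible inputs with plays $\xi^r,\tilde\xi^r$.
\begin{itemize}
\item[\rm(i)] If $u$ is monotone on $[t,t']$, then $\xi^r(t')=\min\{u(t')+r,\max\{u(t')-r,\xi^r(t)\}\}$.
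\item[\rm(ii)] We have $\max_{[0,T]}|\xi^r-\tilde\xi^r|\le\max_{[0,T]}|u-\tilde u|$.
\item[\rm(iii)] The curve $r\mapsto\xi^r(t)$ belongs to $\MM$ for every $t$.
\item[\rm(iv)] For a.\,e.\ $t$ such that $\xi^r_t\ne0$ we have $\xi^r_t=u_t$ and $\xi^r=u-r\sign u_t$.
\end{itemize}
\end{proposition}

By (iii), thresholds $r>\Lambda$ would contribute nothing to \eqref{G}. By (i), on an interval where the input is monotone, the output is a function $B$ of the current input value. This function is called an \emph{ascending} or a \emph{descending branch}, according to the direction of the input.

\begin{definition}\label{dconv}
A regular Preisach operator $G$ is \emph{convexifiable} if $G[u]=P[g(u)]$ for all admissible inputs, where, for some positive constants $g_*,\bar g,\kappa$,
\begin{itemize}
\item[\rm(i)] $g:[-\Lambda,\Lambda]\to[-\Lambda,\Lambda]$ is of class $C^2$ with $g(0)=0$, $g'\ge g_*$, and $|g''|\le\bar g$;
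\item[\rm(ii)] $P$ is a Preisach operator whose ascending branches in $[-\Lambda,\Lambda]$ satisfy $B''\ge\kappa$, and whose descending branches satisfy $B''\le-\kappa$, in the sense of distributions.
\end{itemize}
\end{definition}

Condition (ii) is the uniform counterclockwise convexity of \cite{colli,long}, written out as in \cite[Section~3]{gravi}. Because of the degeneracy, the initial memory must be compatible with the direction in which the process starts.

\begin{hypothesis}\label{hyp}
We have $u_0=\lambda(\cdot,0)\in W^{2,2}(\Omega)$ and $\nabla u_0\cdot n=0$ on $\partial\Omega$. There are $L>0$ and a measurable function $r_0$ such that for a.\,e.\ $x\in\Omega$
\begin{gather}
\frac1L\sqrt{|\Delta u_0(x)|}\le r_0(x)\le\Lambda,\label{c1}\\
\lambda(x,r)=u_0(x)-r\sign\Delta u_0(x)\quad\mbox{if }\ \Delta u_0(x)\ne0\ \mbox{ and }\ 0\le r\le r_0(x).\label{c2}
\end{gather}
\end{hypothesis}

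By a \emph{solution} we mean a function $u$ on $\Omega\times(0,\infty)$ which for each $T>0$ is an admissible input with $u\in L^2(0,T;W^{1,2}(\Omega))$ and $G[u]_t\in L^2(\Omega\times(0,T))$, and which satisfies for a.\,e.\ $t>0$
\begin{equation}\label{weak}
\io\big(G[u]_t\,\vp+\nabla u\cdot\nabla\vp\big)\dd x=0\qquad\forall\vp\in W^{1,2}(\Omega).
\end{equation}
The Orlicz space used in \cite{long} in dimension $N$ is generated by the function
$$
Q_N(z)=z\int_0^z\sigma(1+\sigma)^{(2/N)-2}\dd\sigma,\qquad z\ge0,
$$
which is of order $z^3$ near zero and of order $z^{1+2/N}$ at infinity. We put
\begin{equation}\label{Q}
Q(z)=\begin{cases}Q_1(z)=z^3/2&\mbox{if }N=1,\\ Q_2(z)=z\big(z-\log(1+z)\big)&\mbox{if }N\ge2.\end{cases}
\end{equation}
The function $Q$ is convex and increasing, $Q_N\le Q$, and $z^2/(1+Q(z))$ is bounded.

\begin{theorem}\label{main}
Assume that $G$ is convexifiable and that Hypothesis~\ref{hyp} holds. Then there is exactly one solution $u$. It satisfies $|u|\le\Lambda$ a.\,e.,
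\begin{gather*}
\nabla u\in L^\infty(0,\infty;L^2(\Omega;\real^N))\cap L^2(\Omega\times(0,\infty);\real^N),\\
\Delta u=G[u]_t\in L^2(\Omega\times(0,\infty)),\qquad \int_0^\infty\!\!\io Q(|u_t|)\dd x\dd t<\infty,
\end{gather*}
and in particular $u_t\in L^{Q_N}(\Omega\times(0,\infty))$. Furthermore, there are $\mu>0$, $\bar u\in\real$, and a bounded measurable function $\bar\lambda$ with $\bar\lambda(x,\cdot)\in\MM$ and $\bar\lambda(x,0)=\bar u$ for a.\,e.\ $x$, such that for every $q\in[1,\infty)$
\begin{equation}\label{rate}
\io|u(x,t)-\bar u|^q\dd x\le\io\max_{r\ge0}\big|\play_r[\lambda,u](x,t)-\bar\lambda(x,r)\big|^q\dd x\le C_q\,\expe^{-\mu t/2}
\end{equation}
with a constant $C_q$ independent of $t\ge0$.
\end{theorem}

This contains all assertions of \cite[Theorem~2.5]{long}. The rate in \eqref{rate} and the replacement of $Q_N$ by $Q_2$ for $N\ge3$ are by-products of the proof. In the sequel, $C$ denotes constants depending only on the data.


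\section{Auxiliary inequalities}\label{sec:aux}

We begin by showing that the memory cannot change unless the saturation does. The geometric reason is that two memory curves at distance $d$ enclose an area of at least $d^2/4$; compare the discussion of turning points in \cite[Section~1]{colli}.

\begin{lemma}\label{lmem}
Let $u$ be an admissible input, $s=G[u]$, and $A=\rho^*\Lambda$. Then $s_tu_t\ge0$ and $|s_t|\le A|u_t|$ a.\,e. Moreover, for a.\,e.\ $x$ and all $t<t'$,
\begin{equation}\label{mem}
\max_{r\ge0}|\xi^r(x,t')-\xi^r(x,t)|^2\le\frac4{\rho_*}\int_t^{t'}|s_t(x,\sigma)|\dd\sigma.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{G}, $\eta^r_t$ lies between $\rho_*\xi^r_t$ and $\rho^*\xi^r_t$, and by Proposition~\ref{pplay}\,(iv), $\xi^r_t$ equals $0$ or $u_t$. Integration in $r$ gives the first two assertions and, since there is no cancellation, the bound $|s_t|\ge\rho_*\int_0^\Lambda|\xi^r_t|\dd r$. The function $d(r)=|\xi^r(x,t')-\xi^r(x,t)|$ is $2$-Lipschitz and vanishes for $r\ge\Lambda$. Hence
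\[
\max d^2\le2\int_0^\Lambda d\,|d'|\dd r\le4\int_0^\Lambda d\dd r\le4\int_t^{t'}\!\!\int_0^\Lambda|\xi^r_t|\dd r\dd\sigma\le\frac4{\rho_*}\int_t^{t'}|s_t|\dd\sigma.\qedhere
\]
\end{proof}

Two standard facts will each be used twice. The first is a form of Kato's inequality \cite{kato}: for $w\in W^{1,2}(\Omega)$ and $h\in L^2(\Omega)$,
\begin{equation}\label{kato}
\io(h\vp+\nabla w\cdot\nabla\vp)\dd x=0\ \ \forall\vp\in W^{1,2}(\Omega)\quad\Longrightarrow\quad\io h\sign w\dd x\le0.
\end{equation}
To see this, take $\vp=w/(\varepsilon+|w|)$ and let $\varepsilon\to0+$. The second is obtained by integrating $(z^2)'=2zz'$: for a bounded interval $I$ and $z\in W^{1,2}(I)$,
\begin{equation}\label{sup}
\sup_I|z|^2\le|I|^{-1}\|z\|_{L^2(I)}^2+2\|z\|_{L^2(I)}\|z'\|_{L^2(I)}.
\end{equation}


\section{Time discretization}\label{sec:disc}

Let $\tau\in(0,1)$ and $t_i=i\tau$. We construct an admissible input $u\ota$ which is affine in $t$ on each interval $[t_{i-1},t_i]$. Denote by $u_i$, $\xi^r_i$, $s_i$ the values of $u\ota$, $\play_r[\lambda,u\ota]$, $G[u\ota]$ at $t_i$, and put
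$$
v_i=\frac{u_i-u_{i-1}}\tau,\qquad h_i=\frac{s_i-s_{i-1}}\tau\quad\mbox{for }i\ge1,\qquad h_0=\Delta u_0.
$$
We require that $u_i\in W^{1,2}(\Omega)$ and
\begin{equation}\label{dis}
\io(h_i\vp+\nabla u_i\cdot\nabla\vp)\dd x=0\qquad\forall\vp\in W^{1,2}(\Omega),\quad i\ge0.
\end{equation}
For $i=0$ this holds by Hypothesis~\ref{hyp}. Suppose that $u\ota$ is known up to time $t_{i-1}$. If the input moves monotonically from $u_{i-1}(x)$ to $z\in[-\Lambda,\Lambda]$, then by Proposition~\ref{pplay}\,(i) the output changes by
$$
B_i(x,z)=\int_0^\Lambda\int_{\xi^r_{i-1}(x)}^{\min\{z+r,\,\max\{z-r,\,\xi^r_{i-1}(x)\}\}}\rho(x,r,\sigma)\dd\sigma\dd r.
$$
This function is nondecreasing and $A$-Lipschitz in $z$, and vanishes at $z=u_{i-1}(x)$. We extend it continuously with slope $1$ for $|z|>\Lambda$, and consider on $W^{1,2}(\Omega)$ the convex differentiable functional
$$
w\mapsto\io\Big(\frac\tau2|\nabla w|^2+\int_{u_{i-1}(x)}^{w(x)}B_i(x,z)\dd z\Big)\dd x.
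$$
It is coercive, because the inner integral is at least $\frac12((|w|-\Lambda)^+)^2$. A minimizer $u_i$ satisfies \eqref{dis} with $B_i(x,u_i)/\tau$ in place of $h_i$. Since $B_i(x,z)\ge z-\Lambda$ for $z\ge\Lambda$, the choice $\vp=(u_i-\Lambda)^+$ gives $u_i\le\Lambda$. In the same way $u_i\ge-\Lambda$. Thus the extension is not used, $B_i(x,u_i)=\tau h_i$, and the induction step is complete.

For $i\ge1$ we define the slopes $a_i=h_i/v_i$, with $a_i=0$ where $v_i=0$. Lemma~\ref{lmem} on $[t_{i-1},t_i]$, with $r=0$ in \eqref{mem}, yields
\begin{equation}\label{slope}
h_i=a_iv_i,\qquad\frac{\rho_*}4\,\tau|v_i|\le a_i\le A.
\end{equation}
To have $h_i=a_iv_i$ also for $i=0$, we simply set $a_0=\rho_*r_0/2$ and $v_0=h_0/a_0$, with $v_0=0$ where $h_0=0$. By \eqref{c1}, $|v_0|\le2L^2\Lambda/\rho_*$.


\section{Estimates of the pressure}\label{sec:pres}

Put $y_i=\|\nabla u_i\|_2$. We have $h_i^2\le Ah_iv_i$ by \eqref{slope}, so that \eqref{dis} with $\vp=u_i-u_{i-1}$ gives
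\begin{equation}\label{en}
\tau\|h_i\|_2^2\le A\io\nabla u_i\cdot\nabla(u_{i-1}-u_i)\dd x\le Ay_i(y_{i-1}-y_i),\qquad i\ge1.
\end{equation}
Consequently, the sequence $y_i$ is nonincreasing, and
\begin{equation}\label{h2}
\tau\sum_{i=0}^\infty\|h_i\|_2^2\le\|\Delta u_0\|_2^2+Ay_0^2.
\end{equation}
Next we take $\vp=u_i-|\Omega|^{-1}\io u_i\dd x$ in \eqref{dis} and get $y_i\le c\|h_i\|_2$, where $c$ is the constant in the Poincar\'e--Wirtinger inequality. As in \L ojasiewicz's estimate for the length of a gradient trajectory \cite{loja}, we insert this into \eqref{en} and cancel one factor $\|h_i\|_2$:
$$
\frac\tau c\,y_i\le\tau\|h_i\|_2\le Ac\,(y_{i-1}-y_i).
$$
With $\mu=1/(Ac^2)$, it follows for all $i\ge0$ that
\begin{equation}\label{decay}
y_i\le y_0(1+\mu\tau)^{-i},\qquad\tau\sum_{j>i}\|h_j\|_2\le Ac\,y_i.
\end{equation}


\section{Convexity estimate}\label{sec:conv}

The next lemma is the discrete form of \eqref{idea}. To include turning points, we put $\tilde a_{i-1}=a_{i-1}$ where $v_iv_{i-1}>0$, and $\tilde a_{i-1}=0$ elsewhere.

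\begin{lemma}\label{lslope}
Let $\beta=\min\{\rho_*/8,\,\kappa g_*^2/2\}$, $K=\bar g/g_*$, and $m_i=K(|h_i|+|h_{i-1}|)$. Then
\begin{equation}\label{growth}
a_i-\tilde a_{i-1}\ge\tau\big(\beta|v_i|-m_i\big)\quad\mbox{a.\,e.\ in $\Omega$, for all }i\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Where $v_iv_{i-1}\le0$, this is contained in \eqref{slope}.

Let $i=1$ and $v_1v_0>0$. Then $v_1$ has the sign of $\Delta u_0$, and \eqref{c2} with Proposition~\ref{pplay}\,(i) shows that $\xi^r_1-\xi^r_0=u_1-u_0$ for $r\le r_0$. No play moves in the opposite direction, hence $a_1\ge\rho_*r_0=2a_0$. Thus $a_1-a_0\ge a_1/2$, and \eqref{slope} applies again.

Finally, let $i\ge2$ and $v_iv_{i-1}>0$. With $w_j=g(u_j)$, we factorize the slopes as
$$
a_j=b_j\gamma_j,\qquad b_j=\frac{s_j-s_{j-1}}{w_j-w_{j-1}}\ge0,\qquad\gamma_j=\frac{w_j-w_{j-1}}{u_j-u_{j-1}}\ge g_*,\qquad j=i-1,\,i.
$$
The input is monotone on $[t_{i-2},t_i]$, so $b_{i-1}$ and $b_i$ are the slopes of two consecutive chords of one branch of $P$. In both the ascending and the descending case, Definition~\ref{dconv} gives
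$$
b_i-b_{i-1}\ge\frac\kappa2|w_i-w_{i-2}|\ge\frac{\kappa g_*}2\tau|v_i|,\qquad|\gamma_i-\gamma_{i-1}|\le\bar g|u_i-u_{i-2}|\le K|w_i-w_{i-2}|.
$$
Since $b_{i-1}\le b_i$, we also have $b_{i-1}|w_i-w_{i-2}|\le\tau(|h_i|+|h_{i-1}|)$. Therefore
\[
a_i-a_{i-1}=\gamma_i(b_i-b_{i-1})+b_{i-1}(\gamma_i-\gamma_{i-1})\ge\frac{\kappa g_*^2}2\tau|v_i|-\tau m_i.\qedhere
\]
\end{proof}

\begin{proposition}\label{pQ}
There is a constant $C$ independent of $\tau$ such that
\begin{equation}\label{Qest}
\tau\sum_{i=1}^\infty\io Q(|v_i|)\dd x\le C.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(v)=v$ if $N=1$, and $f(v)=\log(1+|v|)\sign v$ if $N\ge2$. The functions
$$
F(v)=\int_0^vf(\sigma)\dd\sigma,\qquad\Phi(v)=vf(v)-F(v)
$$
are nonnegative. Explicitly, $\Phi(v)=v^2/2$ if $N=1$ and $\Phi(v)=|v|-\log(1+|v|)$ if $N\ge2$, so that $|v|\Phi(v)=Q(|v|)$. Convexity of $F$ gives $v_{i-1}f(v_i)\le F(v_{i-1})+\Phi(v_i)$. Hence
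\begin{align*}
h_if(v_i)&=a_iF(v_i)+a_i\Phi(v_i),\\
h_{i-1}f(v_i)&\le\tilde a_{i-1}v_{i-1}f(v_i)\le a_{i-1}F(v_{i-1})+\tilde a_{i-1}\Phi(v_i).
\end{align*}
The difference of two consecutive equations \eqref{dis} is
\begin{equation}\label{diff}
\io\big((h_i-h_{i-1})\vp+\tau\nabla v_i\cdot\nabla\vp\big)\dd x=0,\qquad i\ge1.
\end{equation}
We choose $\vp=f(v_i)$, put $E_i=\io a_iF(v_i)\dd x\ge0$, and use \eqref{growth} to obtain
\begin{equation}\label{key}
E_i-E_{i-1}+\tau\io\big(\beta Q(|v_i|)+f'(v_i)|\nabla v_i|^2\big)\dd x\le\tau\io m_i\Phi(v_i)\dd x.
\end{equation}
The number $E_0$ is finite and independent of $\tau$, and $\tau\sum_{i\ge1}\|m_i\|_2^2\le C$ by \eqref{h2}. Summation of \eqref{key} thus gives \eqref{Qest}, once we check that
\begin{equation}\label{abs}
\io m_i\Phi(v_i)\dd x\le\io\Big(\frac\beta2Q(|v_i|)+f'(v_i)|\nabla v_i|^2\Big)\dd x+C\|m_i\|_2^2.
\end{equation}
For $N\ge2$ this is Young's inequality, because $\Phi(v)^2\le|v|\Phi(v)=Q(|v|)$.

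For $N=1$, we apply \eqref{kato} to \eqref{diff} and get $\|h_i\|_1=\io h_i\sign v_i\dd x\le\|h_{i-1}\|_1$. Hence $\|m_i\|_1\le2K\|\Delta u_0\|_1$. This bound, \eqref{sup}, and the inequalities of H\"older and Young yield
$$
\frac12\io m_iv_i^2\dd x\le\frac12\|m_i\|_1\|v_i\|_\infty^2\le\|\nabla v_i\|_2^2+C\|m_i\|_1\|v_i\|_3^2\le\|\nabla v_i\|_2^2+\frac\beta4\|v_i\|_3^3+C\|m_i\|_1^3.
$$
Since $\|m_i\|_1^3\le C\|m_i\|_2^2$, we have \eqref{abs} in this case too.
\end{proof}


\section{Limit as $\tau\to0$}\label{sec:limi}

By \eqref{decay} and \eqref{Qest}, the functions $u\ota$ are bounded in $W^{1,2}(\Omega_T)$, $\Omega_T=\Omega\times(0,T)$, for every $T$. Rellich's theorem and a diagonal argument provide a sequence $\tau\to0$ along which $u\ota\to u$ weakly in $W^{1,2}(\Omega_T)$ and strongly in $L^2(\Omega_T)$ for all $T$. We apply \eqref{sup} in the time variable to $u\ota-u$ and integrate over $\Omega$. By the Cauchy--Schwarz inequality,
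$$
\io\max_{t\in[0,T]}|u\ota(x,t)-u(x,t)|^2\dd x\to0.
$$
Thus $u$ is an admissible input, and $G[u\ota]\to G[u]$ in $L^2(\Omega_T)$ by Proposition~\ref{pplay}\,(ii).

For $t\in[t_{i-1},t_i)$ put $\hat u\ota=u_i$ and $s\ota=s_{i-1}+(t-t_{i-1})h_i$. On this interval, both $s\ota$ and $G[u\ota]$ lie between $s_{i-1}$ and $s_i$, and we have
$$
|\hat u\ota-u\ota|\le\tau|u\ota_t|,\qquad|s\ota-G[u\ota]|\le\tau|s\ota_t|.
$$
Hence $\hat u\ota\to u$ and $s\ota\to G[u]$ in $L^2(\Omega_T)$. In view of \eqref{h2} and \eqref{decay}, it follows that $\nabla\hat u\ota\to\nabla u$ and $s\ota_t\to G[u]_t$ weakly in $L^2$ on $\Omega_T$. Equation \eqref{dis} is linear in these two quantities, and its limit is \eqref{weak}. By weak lower semicontinuity of convex functionals, \eqref{h2} and \eqref{Qest} give the integrability of $\Delta u=G[u]_t$ and $Q(|u_t|)$ stated in Theorem~\ref{main}, and \eqref{decay} gives
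\begin{equation}\label{exp}
\|\nabla u(\cdot,t)\|_2\le C\expe^{-\mu t}\ \mbox{ for a.\,e.\ }t,\qquad\int_t^\infty\|G[u]_t(\cdot,\sigma)\|_2\dd\sigma\le C\expe^{-\mu t}\ \mbox{ for all }t\ge0.
\end{equation}
This proves the existence of a solution with all the required regularity.

For uniqueness we follow Hilpert \cite{hilp}. Let $u$ and $\tilde u$ be two solutions, and put $\theta^r=\sign(u-\tilde u)-\sign(\xi^r-\tilde\xi^r)$. If $\xi^r_t>0$, then $\xi^r=u-r$ while $\tilde\xi^r\ge\tilde u-r$, so that $\xi^r-\tilde\xi^r\le u-\tilde u$ and $\theta^r\ge0$. Likewise, $\xi^r_t<0$ implies $\theta^r\le0$. In the notation of \eqref{G}, we thus have $\eta^r_t\theta^r\ge0$ and, exchanging the two solutions, $\tilde\eta^r_t\theta^r\le0$. As $\eta^r-\tilde\eta^r$ has the sign of $\xi^r-\tilde\xi^r$, this shows that
$$
\frac{\partial}{\partial t}|\eta^r-\tilde\eta^r|=(\eta^r_t-\tilde\eta^r_t)\sign(\xi^r-\tilde\xi^r)\le(\eta^r_t-\tilde\eta^r_t)\sign(u-\tilde u)\quad\mbox{a.\,e.}
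$$
We integrate in $r$ and $x$, and apply \eqref{kato} to the difference of the equations \eqref{weak}:
$$
\frac{\dd}{\dd t}\io\int_0^\Lambda|\eta^r-\tilde\eta^r|\dd r\dd x\le\io\big(G[u]_t-G[\tilde u]_t\big)\sign(u-\tilde u)\dd x\le0.
$$
The initial memories agree, so $\xi^r=\tilde\xi^r$ a.\,e. Letting $r\to0$, we conclude that $u=\tilde u$.


\section{Asymptotics as $t\to\infty$}\label{sec:asym}

Consider the remaining variation of the saturation at the point $x$,
$$
V(x,t)=\int_t^\infty|G[u]_t(x,\sigma)|\dd\sigma.
$$
By \eqref{exp} and Minkowski's inequality, $\|V(\cdot,t)\|_2\le C\expe^{-\mu t}$. In particular, $V(x,0)$ is finite for a.\,e.\ $x$. For such $x$, inequality \eqref{mem} shows that the curves $r\mapsto\xi^r(x,t)$ satisfy the Cauchy condition in the sup-norm as $t\to\infty$. They converge to some $\bar\lambda(x,\cdot)\in\MM$, the function $\bar\lambda$ is measurable as a pointwise limit, and
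$$
D(x,t):=\max_{r\ge0}|\xi^r(x,t)-\bar\lambda(x,r)|\le2\sqrt{V(x,t)/\rho_*}.
$$
Since also $D\le2\Lambda$, we obtain for every $q\ge1$
$$
\io D(x,t)^q\dd x\le(2\Lambda)^{q-1}\io D(x,t)\dd x\le C_q\,\expe^{-\mu t/2}.
$$
For $r=0$ and $q=2$ this implies that $u(\cdot,t)\to\bar\lambda(\cdot,0)$ in $L^2(\Omega)$. By the first estimate in \eqref{exp}, the limit has zero distributional gradient, and therefore equals a constant $\bar u$. This gives \eqref{rate}, and Theorem~\ref{main} is proved.

\begin{remark}
Convexifiability was used only in the last case of Lemma~\ref{lslope}. It may be replaced by the assumption that $\rho(x,r,\cdot)$ is Lipschitz continuous on $[-\Lambda,\Lambda]$ with a constant $\ell$ independent of $x$ and $r$. Indeed, the ascending branch $B$ of $G$ which starts from a memory curve $\zeta\in\MM$ satisfies, for a.\,e.\ $z\in(\zeta(0),\Lambda)$,
$$
B'(z)=\int_0^{R(z)}\rho(x,r,z-r)\dd r,\qquad R(z)=\min\{r\ge0:\ r+\zeta(r)=z\}.
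$$
For $z_1<z_2$ we have $R(z_2)-R(z_1)\ge(z_2-z_1)/2$ and $B(z_2)-B(z_1)\ge\rho_*R(z_1)(z_2-z_1)$, whence
$$
B'(z_2)-B'(z_1)\ge\frac{\rho_*}2(z_2-z_1)-\frac\ell{\rho_*}\big(B(z_2)-B(z_1)\big).
$$
Averaging over $z_1\in(u_{i-2},u_{i-1})$ and $z_2\in(u_{i-1},u_i)$, we get \eqref{growth} with $\beta=\rho_*/8$ and $K=\ell/\rho_*$. The descending case is symmetric. Theorem~\ref{main} therefore holds for all regular Preisach operators with such a density.
\end{remark}


\end{document}
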